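# A short proof of Hrushovski's quasi-model theorem for approximate subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski proved that every approximate subgroup is modelled by a quasi-homomorphism into a locally compact group, with a compact normal error set. Krupiński and Pillay gave a simpler proof using topological dynamics on spaces of types. We give a short proof of the full theorem, including second countability and definability. It uses neither model theory nor Ellis's joint continuity theorem, and it lowers Hrushovski's exponent 12 to 10.

## 1. Introduction

A subset $\Lambda$ of a group is *symmetric* if $1\in\Lambda=\Lambda^{-1}$, and *normal* if it is invariant under conjugation. A symmetric set $\Lambda$ is an *approximate subgroup* if finitely many left translates of $\Lambda$ cover $\Lambda^2$. By induction, the same then holds for every $\Lambda^n$. A *quasi-homomorphism* $f\colon G\to H:\Delta$ is a map of groups with $f(1)=1$ and $f(gh)\in f(g)f(h)\Delta$ for all $g,h\in G$. Locally compact groups are Hausdorff.

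**Theorem.** *Let $G$ be a group generated by an approximate subgroup $\Lambda$. There are a second countable locally compact group $H$, a compact normal symmetric set $\Delta\subseteq H$, and a quasi-homomorphism $f\colon G\to H:\Delta$ with the following properties.*

1. *The preimage of every compact subset of $H$ lies in some $\Lambda^n$.*
2. *Every $f(\Lambda^n)$ has compact closure.*
3. *$f^{-1}(\Delta)\subseteq\Lambda^{10}$. More generally, $f^{-1}(\Delta^k)\subseteq\Lambda^{4k+6}$ for $k\ge1$.*
4. *If $X,X'\subseteq H$ are compact and $\Delta X\cap X'=\emptyset$, then there are $k$ and $D\subseteq\Lambda^k$ with*
$$f^{-1}(X)\subseteq D,\qquad f^{-1}(X')\subseteq\Lambda^k\setminus D,$$
*where $D$ is a finite union of finite intersections of sets $a\Lambda b$ with $a,b\in G$.*

This contains the principal structure theorem of *Beyond the Lascar group* [Hr, Theorem 4.2], on which that paper's results on Lie models and approximate lattices rest. There, (3) reads $f^{-1}(\Delta)\subseteq\Lambda^{12}$. Part (4) has the stronger hypothesis $\Delta^2X\cap\Delta^2X'=\emptyset$, and asks for separating sets definable with parameters in $\Lambda$. Our sets are of that kind, since $a$ and $b$ are products of elements of $\Lambda$ (see also Remark 1).

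### Previous proofs

Hrushovski develops a local positive logic and constructs the core of a theory in it. His group $H$ is a Hausdorff quotient of the automorphism group of the core.

The simplest previous proof I know is that of Krupiński and Pillay [KP, Theorem 3.25], which is summarized in [De]. They extend the theory of Ellis groups to a locally compact semigroup of external types, choose an idempotent $u$ in a minimal left ideal $M$, and map $g$ to $ugu\in uM$. Their statement has exponent 30 and does not include second countability.

### What is new

I keep the map $g\mapsto ugu$ from [KP], where it is also observed that ultrafilters suffice if definability is not wanted. The three substantial parts of that proof are replaced as follows.

* **The locally compact group.** In [KP] one develops the circle operation, derives the $\tau$-topology and its compactness properties, constructs a Hausdorff quotient, and applies Ellis's joint continuity theorem [El]. Here no compactness property of $\tau$ is needed. Joint continuity follows from the fact that a finite union of nowhere dense sets is nowhere dense (Lemma 3), and $H$ is an ordinary completion.
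* **The error set.** In [KP] the errors, their conjugates and the closure of these are bounded by calculations with types. Here one inequality suffices: for a suitable pseudometric, an idempotent moves every point by at most 2 (Lemma 1).
* **Definability.** We do not build it into the construction. It follows at the end from a finite subcover, with explicit separating sets.

The topology in §5 is a version of the $\tau$-topology of Furstenberg and Ellis, described through graphs of automorphisms; compare [EE] and [BZ, §8]. We assume nothing about it. Passing to closures of neighbourhoods is a familiar device for paratopological groups [Ra]. The theory of the core in [Hr] and the universality theorem in [KP] are separate results, which we neither use nor reprove.

## 2. Standard facts

Besides elementary topology, we use the following textbook facts.

**(A) Ultrafilters** [HS, Chapters 3 and 4]. The Stone–Čech compactification $\beta G$ of a discrete group $G$ is a compact Hausdorff space containing $G$ densely. For $A\subseteq G$, the closure $\overline A$ is open and $\overline A\cap G=A$. The multiplication of $G$ extends to an associative multiplication on $\beta G$. The maps $p\mapsto pq$ for $q\in\beta G$, and $p\mapsto gp$ for $g\in G$, are continuous.

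**(B) The Ellis–Numakura lemma** [HS, Theorem 2.5]. A nonempty compact Hausdorff semigroup in which all maps $p\mapsto pq$ are continuous contains an idempotent.

**(C) Group topologies** [Bo, III.1.2]. Let $\mathcal W$ be a filter base on a group. Suppose that for each $W\in\mathcal W$ and each group element $\gamma$ there is $V\in\mathcal W$ with $V^{-1}V\subseteq W$ and $\gamma^{-1}V\gamma\subseteq W$. Then $\mathcal W$ is a base of identity neighbourhoods for a group topology, possibly non-Hausdorff.

**(D) Weil completion** [We; AT, §§3.6–3.7]. A subset of a topological group is *totally bounded* if, for each identity neighbourhood $V$, finitely many left translates of $V$ cover it. A Hausdorff group with a totally bounded identity neighbourhood is a dense subgroup of a locally compact group. Its totally bounded subsets have compact closure there. If the original group is first countable, the completion is metrizable.

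## 3. A pseudometric on bounded ultrafilters

Put
$$S=\bigcup_{n\ge0}\overline{\Lambda^n}\subseteq\beta G,\qquad |p|=\min\{n:p\in\overline{\Lambda^n}\},$$
where $\Lambda^0=\{1\}$. The space $S$ is locally compact. The function $|\cdot|$ extends word length, is locally constant, and has compact sublevel sets. Since $\Lambda$ is an approximate subgroup, the compact open sets $a\overline\Lambda$, $a\in G$, cover $S$.

For $g,h\in G$ we have $\bigl||gh|-|g|\bigr|\le|h|$. Letting first $h\to q$ and then $g\to p$, we see that $S$ is a semigroup and that
$$\bigl||pq|-|p|\bigr|\le|q|\qquad(p,q\in S).\tag{3.1}$$
Hence
$$d(p,q)=\sup_{r\in S}\bigl||rp|-|rq|\bigr|$$
is a finite pseudometric on $S$. It satisfies
$$d(1,p)=|p|,\qquad d(rp,rq)\le d(p,q)\qquad(p,q,r\in S).\tag{3.2}$$
The equality follows from (3.1) and the choice $r=1$ in the supremum. The inequality follows from associativity.

Applying the inequality to $g$ and $g^{-1}$ shows that $G$ acts on $S$ by isometries. In particular,
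$$a\overline\Lambda=\{p\in S:d(a,p)\le1\}\qquad(a\in G).$$

**Lemma 1.** *If $u\in S$ is idempotent, then $d(p,up)\le2$ for all $p\in S$.*

*Proof.* Choose $a\in G$ with $up\in a\overline\Lambda$. The set of $r\in S$ for which both $rp$ and $r(up)$ lie in $a\overline\Lambda$ is open and contains $u$. It therefore contains some $g\in G$. Then $d(p,up)=d(gp,gup)\le2$. ∎

## 4. A group inside $S$

Every nonempty closed subset of $S$ that is invariant under left multiplication by $G$ meets the compact set $\overline\Lambda$. By Zorn's lemma there is a minimal such subset $M$. Fix $o\in M\cap\overline\Lambda$. By minimality, the $G$-translates of any nonempty open subset of $M$ cover $M$.

The next lemma is the usual construction of the Ellis group, as in [KP].

**Lemma 2.** *We have $Sp=Mp=M$ for every $p\in M$. There is an idempotent $u\in M$ such that $\Gamma=uM$ is a group with identity $u$ and contains $o$. Right multiplication is an action of $\Gamma$ on $M$ by homeomorphisms.*

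*Proof.* Let $p\in M$. The continuous map $r\mapsto rp$ on $S$ is proper, since $|r|\le|rp|+|p|$, and so it is closed. Thus $Mp$ is nonempty, closed and $G$-invariant. Since $Mp\subseteq Sp\subseteq\overline{Gp}\subseteq M$, minimality gives the first assertion.

It follows that $\{r\in M:ro=o\}$ is a nonempty compact semigroup. By (B) it contains an idempotent $u$. Since $M=Mu$, we have $pu=p$ for all $p\in M$. So $\Gamma=uM\subseteq M$ is a monoid with identity $u$, and it contains $o=uo$.

Given $\gamma\in\Gamma$, choose $r\in M$ with $r\gamma=u$. Then $ur\in\Gamma$ is a left inverse of $\gamma$. Hence $\Gamma$ is a group. Its right multiplications on $M$ are continuous, and $u$ acts trivially, so they are homeomorphisms. ∎

By (3.2), the group $\Gamma$ acts isometrically on itself by left multiplication. Therefore
$$\|\gamma\|=d(o,\gamma o)$$
is subadditive and invariant under inversion. Put $B_n=\{\gamma\in\Gamma:\|\gamma\|\le n\}$. Each $B_n$ is relatively compact in $M$, because $|\gamma|\le|\gamma o|+1\le\|\gamma\|+2$.

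Define $\phi\colon G\to\Gamma$ by $\phi(g)=ugu$. Then $\phi(1)=u$, and $\phi(g)y=ugy$ for $y\in\Gamma$. By (3.2) and Lemma 1, for all $g,h\in G$ and $y\in\Gamma$,
$$d\bigl(\phi(g)\phi(h)y,\ \phi(gh)y\bigr)=d(ug\cdot uhy,\ ug\cdot hy)\le d(uhy,hy)\le2.\tag{4.1}$$
Moreover $d(1,o)\le1$, and $d(g,ugo)\le d(g,go)+d(go,ugo)\le3$. Comparing $\|\phi(g)\|=d(o,ugo)$ with $|g|=d(1,g)$ gives
$$\bigl|\,\|\phi(g)\|-|g|\,\bigr|\le4.\tag{4.2}$$

## 5. The locally compact group

The following lemma takes the place of the joint continuity theorem.

**Lemma 3.** *Let a group carry a topology in which inversion and all left and right translations are continuous. Call a subset* small *if, for every identity neighbourhood $N$, it is a finite union of sets $A$ with $A^{-1}A\subseteq N$. Suppose that some small set has nonempty interior. Then the closed identity neighbourhoods form a base at the identity for a group topology, and in that topology all small sets are totally bounded.*

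*Proof.* The closed identity neighbourhoods form a conjugation-invariant filter base. Let $N$ be one of them. A finite union of nowhere dense sets is nowhere dense. So there is a set $A$ with $A^{-1}A\subseteq N$ whose closure has an interior point $\alpha$. Then $V=\alpha^{-1}\operatorname{cl}(A)$ is a closed identity neighbourhood. Since $N$ is closed, taking closures in one variable at a time gives
$$V^{-1}V=\operatorname{cl}(A)^{-1}\operatorname{cl}(A)\subseteq N.$$
Now (C) applies. Small sets are totally bounded because $A^{-1}A\subseteq N$ implies $A\subseteq\beta N$ for any $\beta\in A$. ∎

**Lemma 4.** *There is a group topology on $\Gamma$ in which $B_2$ is an identity neighbourhood and every $B_n$ is totally bounded.*

*Proof.* Let $\tau$ be the topology on $\Gamma$ generated by the sets
$$[U,V]=\{\gamma\in\Gamma:U\gamma\cap V\ne\emptyset\},\qquad U,V\text{ open in }M.$$
Inversion and translations are $\tau$-continuous, since
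$$[U,V]^{-1}=[V,U],\qquad\alpha[U,V]\beta=[U\alpha^{-1},V\beta].$$
By Lemma 3 it suffices to check three statements about $\tau$.

*Every $B_n$ is small.* If $u\in[U,V]$, then $U\cap V\neq\emptyset$ and $[U\cap V,U\cap V]\subseteq[U,V]$. So any neighbourhood $N$ of $u$ contains a set $\bigcap_{j=1}^m[U_j,U_j]$ with each $U_j$ nonempty and open. The open sets
$$g_1U_1\cap\dots\cap g_mU_m\qquad(g_j\in G)$$
cover $M$, so finitely many of them cover $B_n$. Suppose that $\alpha,\beta\in\Gamma$ lie in the same one. For each $j$, both $g_j^{-1}\alpha$ and $(g_j^{-1}\alpha)(\alpha^{-1}\beta)=g_j^{-1}\beta$ lie in $U_j$. Hence $\alpha^{-1}\beta\in N$.

*$B_2$ is a neighbourhood of $u$.* The function $\ell(p)=|po|$ is locally constant on $M$. The open set $U=\{p\in M:\ell(p)\le1\}$ contains $u$, so $u\in[U,U]$. Given $\gamma\in[U,U]$, choose $p$ with $p,p\gamma\in U$, and then $r\in M$ with $rp=u$. We get
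$$\|\gamma\|=d(rpo,rp\gamma o)\le d(po,p\gamma o)\le|po|+|p\gamma o|\le2.$$

*$B_2$ is closed.* In the supremum defining $d(o,\gamma o)$, replacing $r$ by $ru\in M$ changes nothing. Thus $\|\gamma\|=\sup_{p\in M}|\ell(p)-\ell(p\gamma)|$, and
$$\Gamma\setminus B_2=\bigcup_{|i-j|>2}\bigl[\ell^{-1}(i),\ell^{-1}(j)\bigr]$$
is open. ∎

It remains to pass to a countable base at the identity and complete. This step is routine.

**Lemma 5.** *There are a second countable locally compact group $H$, a homomorphism $\pi\colon\Gamma\to H$ with dense image, and an open identity neighbourhood $O\subseteq H$, such that $\pi^{-1}(O)\subseteq B_2$ and every $\pi(B_n)$ has compact closure.*

*Proof.* In the group topology of Lemma 4, choose symmetric identity neighbourhoods $B_2=W_0\supseteq W_1\supseteq\cdots$ with
$$W_{n+1}^2\subseteq W_n,\qquad\gamma^{-1}W_{n+1}\gamma\subseteq W_n\quad(\gamma\in B_n).$$
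To obtain $W_{n+1}$, take a symmetric identity neighbourhood $V$ with $V^3\subseteq W_n$ and a finite set $F$ with $B_n\subseteq FV$. Then put $W_{n+1}=V\cap\bigcap_{\alpha\in F}\alpha V\alpha^{-1}$.

By (C), the $W_n$ define a coarser, first countable group topology, in which the $B_n$ are still totally bounded. Let $H$ be the completion (D) of its Hausdorff quotient $\Gamma/\bigcap_nW_n$, and let $\pi$ be the natural map. The coarser topology is the pullback of the topology of $H$, so a suitable $O$ exists.

The group $H$ is metrizable. If $C$ is a compact identity neighbourhood, density gives $H=\bigcup_n\overline{\pi(B_n)}\,C$. So $H$ is also $\sigma$-compact, and hence second countable. ∎

## 6. Proof of the theorem

Put $f=\pi\circ\phi$. Define
$$K_y=\overline{\pi\bigl(\{\gamma\in\Gamma:d(y,\gamma y)\le4\}\bigr)}\quad(y\in\Gamma),\qquad\Delta=\bigcap_{y\in\Gamma}K_y.$$
Since $\Gamma$ acts on itself by isometries, each $K_y$ is symmetric and $K_{\gamma y}=\pi(\gamma)K_y\pi(\gamma)^{-1}$. For the same reason, for $\alpha,\beta,y\in\Gamma$,
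$$d(\alpha y,\beta y)\le4\quad\Longrightarrow\quad\pi(\alpha)^{-1}\pi(\beta)\in K_y.\tag{6.1}$$

The set $\Delta$ is symmetric and closed, and lies in the compact set $K_o=\overline{\pi(B_4)}$. It is invariant under conjugation by the dense subgroup $\pi(\Gamma)$, so, being closed, it is normal. We have $f(1)=1$, and (4.1) and (6.1) give $f(gh)\in f(g)f(h)\Delta$. Thus $f\colon G\to H:\Delta$ is a quasi-homomorphism.

**Properties (1)–(3).** If $f(g)\in\pi(B_n)O$, then $\phi(g)\in B_nB_2\subseteq B_{n+2}$. So (4.2) gives
$$f^{-1}\bigl(\pi(B_n)O\bigr)\subseteq\Lambda^{n+6}.\tag{6.2}$$
The open sets $\pi(B_n)O$ increase with $n$, and they cover $H$ by density. Every compact set lies in one of them, which proves (1).

By (4.2), $f(\Lambda^n)\subseteq\pi(B_{n+4})$, which proves (2).

Finally, $\Delta^k\subseteq\overline{\pi(B_{4k})}\subseteq\pi(B_{4k})O$, so (6.2) proves (3).

**Property (4).** Since $\Delta X=X\Delta$, the compact set $X^{-1}X'$ is disjoint from $\Delta$. Hence there are $y_1,\dots,y_m\in\Gamma$, with $m\geq 1$, such that
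$$X^{-1}X'\cap K_{y_1}\cap\dots\cap K_{y_m}=\emptyset.\tag{6.3}$$
Choose $b_i\in G$ with $d(b_i,y_i)\le1$. Call a set of the form
$$\bigcap_{i=1}^m a_i\Lambda b_i^{-1}\qquad(a_i\in G)$$
a *cell*. If $g$ belongs to this cell, then
$$d(a_i,gy_i)\le d(a_i,gb_i)+d(gb_i,gy_i)\le2.$$
So if $g$ and $g'$ belong to the same cell, then for every $i$,
$$d\bigl(\phi(g)y_i,\phi(g')y_i\bigr)=d(ugy_i,ug'y_i)\le d(gy_i,g'y_i)\le4.$$
By (6.1) and (6.3), no cell meets both $f^{-1}(X)$ and $f^{-1}(X')$.

By (1), both preimages lie in some $\Lambda^n$. Each $\Lambda^nb_i$ is covered by finitely many left translates of $\Lambda$, so finitely many cells cover $\Lambda^n$. Let $D$ be the union of those cells in this finite cover that meet $f^{-1}(X)$. Then $D$ contains $f^{-1}(X)$ and is disjoint from $f^{-1}(X')$. Choosing $k\ge n$ with $D\subseteq\Lambda^k$ completes the proof. ∎

## 7. Remarks

**1. The language in (4).** The structure used in the proof in [Hr] has universe $G$ and only the relations $yx^{-1}\in\Lambda$ and $yx^{-1}=zw^{-1}\in\Lambda$. Our sets are definable there too, with parameters in $\Lambda$. Taking $(z,w)=(\lambda,1)$ defines left multiplication by $\lambda\in\Lambda$. Composing such maps defines every left translation, and hence every element $b\in G$. The first relation then defines $\Lambda^k$ and $\Lambda b$, and translating gives $a\Lambda b$.

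**2. A smaller error set.** The radius 4 in the definition of $K_y$ is needed only for (4). By (4.1), radius 2 gives a compact normal symmetric error set $\Delta_0\subseteq\Delta$ for the same map $f$. By (6.2) it satisfies $f^{-1}(\Delta_0^k)\subseteq\Lambda^{2k+6}$. Hrushovski asks at the end of [Hr, §4] how far the exponent 12 can be improved. We obtain 10 for the full statement and 8 if (4) is omitted. We do not claim that either is optimal.

## References

[AT] A. Arhangel'skii and M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[BZ] G. Basso and A. Zucker, *Topological groups with tractable minimal dynamics*, arXiv:2412.05659.

[Bo] N. Bourbaki, *General Topology, Chapters 1–4*, Springer, 1989.

[De] B. Degasperi, *Hyperdefinability of the Lie model for approximate subgroups*, arXiv:2512.14250.

[EE] D. B. Ellis and R. Ellis, *Automorphisms and Equivalence Relations in Topological Dynamics*, Cambridge University Press, 2014.

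[El] R. Ellis, *Locally compact transformation groups*, Duke Math. J. 24 (1957), 119–125.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.

[Hr] E. Hrushovski, *Beyond the Lascar group*, arXiv:2011.12009.

[KP] K. Krupiński and A. Pillay, *Generalized locally compact models for approximate groups*, Adv. Math. 502 (2026), 111154; arXiv:2310.20683.

[Ra] O. Ravsky, *Paratopological groups II*, Mat. Stud. 17 (2002), 93–101.

[We] A. Weil, *Sur les espaces à structure uniforme et sur la topologie générale*, Hermann, 1937.
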